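\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fo}{\mathsf{F_0}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Draw}{\mathsf{Draw}}
\newcommand{\Buf}{\mathsf{Buf}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Monitor}{\mathsf{Monitor}}
\newcommand{\High}{\mathsf{High}}
\newcommand{\Lost}{\mathsf{Lost}}
\newcommand{\Dev}{\mathsf{Dev}}
\newcommand{\poly}{\mathrm{poly}}

\title{Distinct Elements in Streams:\\ Sampling with a Doubly Logarithmic Buffer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The algorithm of Chakraborty, Vinodchandran and Meel estimates the number of distinct elements in a stream of $m$ items from $[n]$ without hashing, and stores $O(\eps^{-2}\log(m/\delta))$ items. We give a hash-free algorithm that stores $O(\eps^{-2}\log(1/\delta)\,(\log\log m)^2)$ items. It extends to unions of Delphic sets. There, for constant $\eps,\delta$ and $m=\poly(n)$, it lowers the best known space bound with polylogarithmic update time from $O(\log^2 n)$ bits to $O(\log n\,(\log\log n)^2)$ bits. We also prove that, for $n\ge\log m$ and $m$ large, an algorithm that accesses items only through equality tests must store $\Omega(\eps^{-2}\log(1/\delta)\log\log m)$ of them.
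\end{abstract}

\section{Introduction}

We study how many samples are needed to count the distinct elements of a stream, in a setting where each item of the stream may be a whole set. A nonempty set $S\subseteq[n]$ is presented as a \emph{Delphic set}~\cite{MVC21} if we can query its size, draw a uniform element of it, and test membership in it. Logarithms are binary.

\begin{problem}\label{prob}
The input consists of $\eps\in(0,1)$, $\delta\in(0,\frac12]$, the numbers $m$ and $n\ge2$, and a stream $\langle S_1,\dots,S_m\rangle$ of Delphic subsets of $[n]$, each of which can be queried only until the next arrives. Let $\Fo=|S_1\cup\dots\cup S_m|$. The task is to output a number that lies in $[(1-\eps)\Fo,(1+\eps)\Fo]$ with probability at least $1-\delta$.
\end{problem}

Distinct Elements is the case $S_t=\{a_t\}$. In that case hashing achieves the optimal number of bits~\cite{Bla18}, and we do not improve on it. Our subject is the sampling approach, which never looks inside an element and therefore also handles general Delphic sets.

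Put $s=\eps^{-2}\log(1/\delta)$. The algorithm of Chakraborty, Vinodchandran and Meel (CVM)~\cite{CVM22} stores $O(\eps^{-2}\log(m/\delta))$ elements. The best bounds we know of for Problem~\ref{prob} are $O(s+\log m)$ elements, which is the threshold in the 2026 revision of~\cite{MVC21}, and $\tilde O(s\log^2n)$ bits, due to Nandi et al.~\cite{NVG24}. For constant $\eps,\delta$ and $m=\poly(n)$, none of these is below $\log^2 n$ bits. Nandi et al.\ ask whether space linear in $\log n$ is possible with polylogarithmic update time.

We show (Theorem~\ref{thm:upper}) that it suffices to store
\[
O\!\left(s\cdot\frac{(\log\log mn)^2}{\log\log\log mn}\right)
\]
elements of $O(\log n)$ bits each, with update time $s\cdot\poly(\log mn)$. For Distinct Elements, $mn$ can be replaced by $m$. For constant $\eps,\delta$ this is an exponential reduction in the number of samples. It answers the question of Nandi et al., up to a factor $O((\log\log n)^2)$, for all $m\le2^{\poly(\log n)}$. When $s$ is about $\log m$ or larger, the bound $O(s+\log m)$ remains the better one.

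We also show (Theorem~\ref{thm:lower}) that algorithms of this kind must store $\Omega(s\log\log m)$ elements, provided $n\ge\log m\ge s^2$. The two bounds match when $1/\eps$ is a small power of $\log m$. For constant $\eps$ they differ by a factor $\log\log m/\log\log\log m$, a gap that we leave open.

\section{The Algorithm}

Let $U$ be a known upper bound on $\Fo$: take $U=n$ in general and $U=\min\{m,n\}$ for Distinct Elements. We may assume $\frac1{3U}\le\eps\le\frac12$, because an estimate with accuracy $\frac1{3U}$ rounds to the exact answer. Let $h$ be the least power of two that is at least $64+2\log(mU)$, and set
\begin{align*}
c&=\min\{h,\lceil\eps^{-1}\log h\rceil\}, & d&=\lceil\log h/\log(c+1)\rceil, & K&=h^{7d+4},\\
b&=\lceil1000/\eps^2\rceil, & r&=\lceil\log(20b)\rceil, & M&=b(\log K+2).
\end{align*}
Note that $c,d,r\le h$ and $mh^22^{-h}\le2^{-20}$. The procedure $\Draw(S,k)$ returns a uniform element of $S$ with probability $\min\{1,|S|/2^k\}$, and returns $\bot$ otherwise. All lists are multisets.

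\begin{algorithm}[ht]
\caption{$\mathsf{Monitored\mbox{-}Estimator}$}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Initialize} $\ell\gets0$; $\kappa\gets\lceil\log U\rceil+1$; $\X_1,\dots,\X_\kappa\gets\emptyset$; $r$ independent copies of $\Monitor$
\For{$t=1$ to $m$}
 \State Run step $t$ of every copy of $\Monitor$
 \State $\ell\gets$ the maximum of $\ell$, $\lfloor\log|S_t|\rfloor$ and all labels just reported\label{line:ell}
 \State Empty $\X_k$ for all $k\le\ell$, and delete the elements of $S_t$ from the other lists
 \For{$k=\ell+1$ to $\kappa$, $b$ times for each $k$}
  \If{$|\X_k|<b$ and $\sum_j|\X_j|<M$}\label{line:room}
   \State $x\gets\Draw(S_t,k)$; add $x$ to $\X_k$ unless $x=\bot$\label{line:draw}
  \EndIf
 \EndFor
\EndFor
\State \textbf{Output} $2^k|\X_k|/b$ for the largest $k$ with $|\X_k|\ge b/8$ (or $0$ if there is none)
\end{algorithmic}
\end{algorithm}

CVM abandons a sampling rate the first time its buffer fills. The buffer must therefore be large enough not to fill by accident in any of the $m$ steps, which is the source of the $\log m$. Algorithm~\ref{alg:main} keeps one list per rate, and a full list merely turns new samples away. The list $\X_k$ is abandoned only on overwhelming evidence that $\Fo\ge2^k$. The subroutine $\Monitor$ supplies this evidence by reporting the \emph{label} $k$. It is typically late by a factor of at most $K$, so only about $\log K$ lists are crowded at a typical step.

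$\Monitor$ passes samples through $d$ stages. Each stage raises a small expected number of surviving samples to the power $c+1$, but reduces a large one by only a factor $\poly(h)$. It has three ingredients.

\paragraph{A random tree on the steps.}
Let $H_0=H_{m+1}=h$. For $1\le t\le m$, let $H_t$ be the number of heads before the first tail in fresh fair coin tosses, capped at $h-1$. For $0\le y\le h$, the \emph{nodes of height $y$} are the intervals $\{a+1,\dots,e\}$ such that $a<e$ are consecutive members of $\{t:H_t\ge y\}$. Nodes of different heights count as different nodes. The children of a node of height $y\ge1$ are the nodes of height $y-1$ inside it, numbered from left to right. The leaves are the single steps and the root is $[m+1]$; step $m+1$ is never executed. We write $a(I)$ and $e(I)$ for the first and last steps of a node $I$.

\paragraph{Tests.}
Let $Z_1,\dots,Z_m\in[n]\cup\{\bot\}$. The buffer $\Buf(a)$ is empty before step $a$. At each step $t\ge a$ it first deletes its entries that lie in $S_t$. Then, if $Z_t\ne\bot$, it \emph{accepts} (stores) $Z_t$ when it has fewer than $c$ entries, and \emph{rejects} $Z_t$ otherwise.

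If $I'$ is the $i$th child of $I$, then $\Test(I,i)$ runs both $\Buf(a(I))$ and $\Buf(a(I'))$ through step $e(I)$. An entry accepted by the second buffer is \emph{marked} if the first buffer rejected it. After step $e(I)$ the test returns a uniformly random marked entry among those still present. It returns $\bot$ if there is none, or if $I$ has fewer than $i$ children.

\paragraph{Tickets.}
Independently for each stage $j\in[d]$ and each non-leaf node, with probability $h^{-3}$ the node receives a \emph{ticket} $(k,i)$, uniform in $[h]\times[h]$. Stage $j$ \emph{uses} a node if the node has a ticket for that stage and none of its proper ancestors does. Hence the nodes used by one stage are disjoint intervals.

\begin{algorithm}[ht]
\caption{Step $t$ of $\Monitor$}\label{alg:mon}
\begin{algorithmic}[1]
\State Choose $k\in[h]$ uniformly; stage $0$ emits $\Draw(S_t,k)$ with label $k$
\For{$j=1$ to $d$}
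 \If{$t$ lies in a node $I$ used by stage $j$, with ticket $(k,i)$}
  \State $Z_t\gets$ what stage $j-1$ emitted with label $k$ at this step ($\bot$ if nothing)
  \State Run step $t$ of $\Test(I,i)$ on $Z_t$
  \State \textbf{if} $t=e(I)$ \textbf{then} stage $j$ emits the result of the test with label $k$
 \EndIf
\EndFor
\State \textbf{if} stage $d$ emitted an element other than $\bot$ \textbf{then report} its label
\end{algorithmic}
\end{algorithm}

The tree and the tickets are generated online. The nodes beginning at step $t$ are those of heights at most $H_{t-1}$, and the current node of height $y$ ends at step $t$ exactly when $H_t\ge y$. A stage that is not running a test draws the tickets of the nodes beginning at $t$ from the top down, and stops at the first ticket it finds. A stage that is running a test remembers the height and ticket of its node, and counts children up to $i$. So each stage needs two buffers with their marks and $O(\log h)$ further bits. No step counter is needed.

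\subsection{Theoretical Analysis}

Besides the inequalities of Markov and Chebyshev, we need the following standard bounds.

\begin{fact}[Chernoff bounds]\label{fact:chernoff}
Let $Y$ be a sum of independent indicator variables, with mean $\mu$. For $0<\beta\le1$ we have $\Pr[|Y-\mu|\ge\beta\mu]\le2e^{-\beta^2\mu/3}$. For $x>0$ with $x\ge2\mu$ we have $\Pr[Y\ge x]\le\min\{e^{-x/6},(e\mu/x)^x\}$.
\end{fact}

\begin{theorem}\label{thm:upper}
Let $\lambda=2+\log\log(2mU)$. The median of $O(\log(1/\delta))$ independent runs of Algorithm~\ref{alg:main} solves Problem~\ref{prob}. In the worst case it stores
\[
B=O\!\left(\frac{\log(1/\delta)}{\eps^2}\cdot\lambda\cdot\left\lceil\frac{\lambda}{\log(\lambda/\eps)}\right\rceil\right)
\]
elements and uses $O(B\log n)$ bits. Each set is processed with $O(B)$ queries and $\eps^{-2}\log(1/\delta)\cdot\poly(\log mn)$ further time.
\end{theorem}

We first fix notation. Let $F(u)=|S_1\cup\dots\cup S_u|$. For $t\le u$ let $V(t,u)=[n]\setminus(S_{t+1}\cup\dots\cup S_u)$, the set of elements that survive from step $t$ to step $u$. Counting each element at its last occurrence gives $\sum_{t\le u}|S_t\cap V(t,u)|=F(u)$. Therefore
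\begin{equation}\label{eq:draw}
\sum_{t\le u}\Pr[\Draw(S_t,k)\in V(t,u)]\le F(u)/2^k,
\end{equation}
with equality if $|S_t|\le2^k$ for all $t\le u$.

For the analysis, imagine that all $b$ draws of line~\ref{line:draw} are made for every step $t$ and every level $k\in[\kappa]$, whether or not the algorithm looks at them. Let $Y_k(u)$ count the draws of level $k$ that are made at a step $t\le u$ and land in $V(t,u)$. This is a sum of independent indicators, with mean at most $bF(u)/2^k$. Let $\ell_t$ be the value of $\ell$ after line~\ref{line:ell} of step $t$. Finally, let $k^*=\lceil\log\Fo\rceil+1$, so that $k^*\le\kappa$ and $2\Fo\le2^{k^*}<4\Fo$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
One run stores $O(M+rcd)$ elements. Since $rc=O(b\log h)$, this is $O(bd\log h)$. Moreover $\log h=\Theta(\lambda)$ and $d=O(\lceil\lambda/\log(\lambda/\eps)\rceil)$. We keep the lists as one collection of pairs $(x,k)$, each of $O(\log n)$ bits. The stages need $O(rd\log h)=O(M)$ bits besides their buffers, and $\Draw$ compares $k$ fair coins with the binary expansion of $|S|$ one coin at a time. This proves the space bound. A step makes one size query, one membership query per stored element, and at most $M+r$ sampling queries. Its remaining work takes time $b\cdot\poly(h,\log n)$.

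For correctness, consider three events.
\begin{description}
\item[$\High$:] $2^{\ell_m}>\Fo$.
\item[$\Lost$:] $\High$ does not occur, but $|\X_k|\ne Y_k(m)$ at the end for some $k\ge k^*$.
\item[$\Dev$:] Either $|2^kY_k(m)/b-\Fo|>\eps\Fo$ for some $k^*\le k\le k^*+4$, or $Y_k(m)\ge b/8$ for some $k\ge k^*+5$.
\end{description}
Suppose none of them occurs. Then $|\X_{k^*}|\ge(1-\eps)b/4\ge b/8$, so the level used for the output lies between $k^*$ and $k^*+4$, and the output is within $\eps\Fo$ of $\Fo$. By Claims~\ref{cl:dev}, \ref{cl:lost} and~\ref{cl:high}, one run errs with probability at most $\frac1{16}+\frac1{16}+2^{-20}<\frac14$. By Fact~\ref{fact:chernoff}, the median of $O(\log(1/\delta))$ runs errs with probability at most $\delta$.
\end{proof}

\begin{claim}\label{cl:dev}
$\Pr[\Dev]\le\frac1{16}$.
\end{claim}

\begin{proof}
For $k\ge k^*$, equality holds in \eqref{eq:draw}, so $\E[Y_k(m)]=b\Fo/2^k$. For the first five levels this mean exceeds $b/64$, so each deviates with probability at most $2e^{-1000/192}<0.011$. For $k=k^*+5+i$ the mean is at most $2^{-i}b/64$. Hence $\Pr[Y_k(m)\ge b/8]\le(2^{-i}e/8)^{b/8}\le2^{-(i+1)b/8}$. The total is at most $0.055+2^{1-b/8}<\frac1{16}$.
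\end{proof}

\begin{claim}\label{cl:lost}
$\Pr[\Lost]\le\frac1{16}$.
\end{claim}

\begin{proof}
Consider a draw made at step $t$ and level $k\ge k^*$. Call it \emph{essential} if it lands in $V(t,m)$. The expected number of essential draws is at most $\sum_{k\ge k^*}b\Fo/2^k\le b$. Let $Y'_j$ be $Y_j(t)$ with this one draw left out. Call the draw \emph{blocked} if at least one of the following holds:
\[
\text{(i) } 2^{\ell_t}<F(t)/K,\qquad
\text{(ii) } Y'_k\ge b,\qquad
\text{(iii) } \sum_{j:\,2^j\ge4F(t)}Y'_j\ge b.
\]
Claim~\ref{cl:late} below shows that (i) has probability at most $2^{-r}$. The variables in (ii) and (iii) have means at most $b/2$, so each of these events has probability at most $e^{-b/6}$. Being blocked depends only on the monitors and the other draws, so it is independent of being essential. The probability that some essential draw is blocked is thus at most $b(2^{-r}+2e^{-b/6})\le\frac1{16}$.

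Now suppose that $\High$ does not occur and no essential draw is blocked. Then $\ell_m<k^*$, so no list of level at least $k^*$ is abandoned. When an essential draw has its turn, $|\X_j|\le Y'_j$ for all $j$. In particular $|\X_k|<b$. The lists with $j\le\ell_t$ are empty. As (i) fails, at most $\log K+1$ levels $j>\ell_t$ satisfy $2^j<4F(t)$, and each has at most $b$ entries. As (iii) fails, the other lists have fewer than $b$ entries in total. So the condition in line~\ref{line:room} holds, and the draw is stored and never deleted. Every stored draw of level at least $k^*$ that is not essential is eventually deleted. Hence $|\X_k|=Y_k(m)$ for all $k\ge k^*$.
\end{proof}

It remains to analyze $\Monitor$. Fix one copy and one label $k$. Let $Z^j_t$ be what stage $j$ emits with label $k$ at step $t$, or $\bot$ if it emits nothing with that label.

Conditioned on the tree and on the tickets of stages $1,\dots,j$, the variables $Z^j_1,\dots,Z^j_m$ are independent. This is clear for $j=0$. For $j\ge1$, each $Z^j_t$ is either identically $\bot$ or is determined by fresh coins and the values of $Z^{j-1}$ on the used node that ends at $t$. Since used nodes are disjoint, independence follows by induction. Under the same conditioning, define the \emph{load}
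\[
\mu_j(u)=\sum_{t\le u}\Pr[Z^j_t\in V(t,u)].
\]
Tickets of later stages have no effect on $Z^j$. By \eqref{eq:draw}, $\mu_0(u)\le F(u)/(h2^k)$, with equality if $|S_t|\le2^k$ for all $t\le u$.

\begin{claim}\label{cl:high}
$\Pr[\High]\le2^{-20}$.
\end{claim}

\begin{proof}
Fix the tree, all tickets, and a label $k$ with $2^k>\Fo$. Put $q_j=\max_u\mu_j(u)$, so that $q_0\le\frac12$. We show that $q_j\le q_{j-1}^{c+1}$.

Suppose stage $j$ emits, with label $k$, an element of $V(e(I),u)$ at the end of a used node $I$, where $e(I)\le u$. Then for some $t\in I$ we have $Z^{j-1}_t\in V(t,u)$, and $\Buf(a(I))$ was full when it was offered $Z^{j-1}_t$. The buffer can be full only if $Z^{j-1}_{t'}\in V(t',t)$ for $c$ different steps $t'<t$. This last event is independent of $Z^{j-1}_t$. By a union bound over the choice of the $c$ steps, its probability is at most $\mu_{j-1}(t)^c\le q_{j-1}^c$. Each $t$ lies in at most one used node, so summing over $t$ gives $\mu_j(u)\le q_{j-1}^c\,\mu_{j-1}(u)$, as required.

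It follows that $q_d\le2^{-(c+1)^d}\le2^{-h}$. Since $V(u,u)=[n]$, the label $k$ is reported at step $u$ with probability at most $\mu_d(u)\le2^{-h}$. Also $|S_t|\le\Fo$ for all $t$, so $\High$ requires such a report. A union bound over steps, labels and copies gives $\Pr[\High]\le mhr2^{-h}\le2^{-20}$.
\end{proof}

\begin{claim}\label{cl:late}
For each $u\in[m]$, $\Pr[2^{\ell_u}<F(u)/K]\le2^{-r}$.
\end{claim}

\begin{proof}
We may assume $F(u)>K$. Let $k=\lceil\log(F(u)/K)\rceil$, which lies in $[h]$. If $|S_t|\ge2^k$ for some $t\le u$, then $\ell_u\ge k$ and we are done. Otherwise
\[
\mu_0(u)=F(u)/(h2^k)>K/(2h)\ge h^{7d+2}.
\]
It suffices to show that one copy reports $k$ by step $u$ with probability at least $\frac12$.

Call the tree \emph{narrow} if no node has more than $h$ children. For $1\le y<h$, a node of height $y$ with a given first step has more than $h$ children only if the next $h$ values $H_t\ge y-1$ all equal $y-1$. This has probability at most $2^{-h}$. The root has more than one child with probability at most $m2^{1-h}$. So the tree fails to be narrow with probability at most $(m+1)(h+1)2^{-h}\le2^{-20}$.

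Fix a narrow tree, and apply Claim~\ref{cl:stage} below to the stages $1,\dots,d$ in turn. Except with probability $8d/h^2\le\frac18$, we obtain $\mu_j(u)\ge h^{7(d-j)+2}$ for all $j\le d$. In that case independence shows that $Z^d_1=\dots=Z^d_u=\bot$ has probability at most $e^{-\mu_d(u)}\le e^{-h^2}$. The three failure probabilities sum to less than $\frac12$.
\end{proof}

\begin{claim}\label{cl:stage}
Fix a narrow tree and the tickets of stages $1,\dots,j-1$. If $\mu_{j-1}(u)\ge h^9$, then $\mu_j(u)\ge\mu_{j-1}(u)/h^7$ with probability at least $1-8/h^2$ over the tickets of stage $j$.
\end{claim}

\begin{proof}
Write $Z=Z^{j-1}$ and $\mu=\mu_{j-1}(u)$. For a non-leaf node $I\subseteq[u]$ and $i\in[h]$, let $g(I,i)$ be the probability that $\Test(I,i)$, run on $Z$, returns an element of $V(e(I),u)$. Let $G=\sum_{I,i}g(I,i)$.

\medskip\noindent\textbf{Bounding $G$.}
Fix an outcome of $Z$, and call a step $t\le u$ \emph{good} if $Z_t\in V(t,u)$. The interval $[u]$ is a disjoint union of at most $h^2$ nodes, namely the left siblings of the leaf $\{u+1\}$ and of its ancestors. Let $J$ be one of them. No buffer deletes the element of a good step until after step $u$. Hence $\Buf(a(J))$ accepts $Z_t$ for at most $c$ good steps $t\in J$.

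Take any other good step $t\in J$, and walk from the leaf $\{t\}$ up to $J$. The buffer $\Buf(t)$ accepts $Z_t$, while $\Buf(a(J))$ rejects it. So the path contains a node $I$ and its child $I'$ such that $\Buf(a(I'))$ accepts $Z_t$ and $\Buf(a(I))$ rejects it. Say $I'$ is the $i$th child; then $i\le h$ because the tree is narrow. In $\Test(I,i)$ the entry $Z_t$ is marked, is still present at the end, and is returned with probability at least $1/c$.

This applies to all but at most $ch^2$ good steps. The expected number of good steps is $\mu$, so
\[
G\ge(\mu-ch^2)/c\ge\mu/(2h).
\]

\noindent\textbf{Bounding the effect of the tickets.}
Let $\Phi$ be the sum of $g(I,i)$ over the nodes $I\subseteq[u]$ whose ticket for stage $j$ has the form $(k,i)$. Let $\Psi$ be the part of this sum that comes from nodes having a proper ancestor with a ticket for stage $j$. Then $\mu_j(u)=\Phi-\Psi$.

The variable $\Phi$ is a sum of independent $[0,1]$-valued terms, one per node, and
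\[
\E[\Phi]=G/h^5\ge\mu/(2h^6)\ge h^2.
\]
Its variance is at most its mean, so Chebyshev's inequality gives $\Pr[\Phi<\E[\Phi]/2]\le4/h^2$. A node has at most $h$ proper ancestors, and their tickets are independent of its own. Hence $\E[\Psi]\le\E[\Phi]/h^2$, and Markov's inequality gives $\Pr[\Psi>\E[\Phi]/4]\le4/h^2$. Outside these two events, $\mu_j(u)\ge\E[\Phi]/4\ge\mu/(8h^6)\ge\mu/h^7$.
\end{proof}

\section{A Lower Bound}

We now restrict to streams $\langle a_1,\dots,a_m\rangle$ of single items. An \emph{equality algorithm with $B$ cells} keeps at most one item in each cell. When $a_t$ arrives, it is told which cells hold $a_t$. It may then empty cells, and copy $a_t$ or the contents of cells into cells. Its actions and its output depend only on $m,n,\eps,\delta$, its coins, and the answers it has received. Its other memory and its running time are unrestricted. On such streams, both CVM and Algorithm~\ref{alg:main} are equality algorithms.

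\begin{fact}[Bretagnolle--Huber; see {\cite[Theorem 14.2]{LS20}}]\label{fact:bh}
For distributions $\mathbb P,\mathbb Q$ on the same space and any event $E$, we have $\mathbb P(E)+\mathbb Q(\overline E)\ge\frac12e^{-\mathrm{KL}(\mathbb P\|\mathbb Q)}$, where the divergence is measured in nats.
\end{fact}

\begin{theorem}\label{thm:lower}
There is an absolute constant $\nu_0$ with the following property. Let $\eps\le\frac1{32}$, $\delta\le\frac1{64}$, $s=\eps^{-2}\log(1/\delta)$ and $\nu=\min\{n,\log m\}$, and suppose $\nu\ge\max\{\nu_0,s^2\}$. Then every equality algorithm that solves Problem~\ref{prob} on streams of $m$ items from $[n]$ has $\Omega(s\log\nu)$ cells.
\end{theorem}

In particular, fix $0<\alpha\le\frac15$ and $\delta\le\frac1{64}$. For $\eps=(\log m)^{-\alpha}$ and $n\ge\log m$, the optimal number of cells is $\Theta(\eps^{-2}\log\log m)$. Taking $m=2^n$ shows also that a number of cells independent of $m$ must be $\Omega(s\log n)$ for large $n$.

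The proof presents sets $A_1,A_2,\dots$ of doubling sizes. Each set after the first is hidden among many decoys that occasionally look exactly like it. The algorithm cannot afford to discard its samples of the earlier sets on a decoy, and so it cannot discard them on the real set either.

\begin{proof}
Let the algorithm have $B$ cells. We may assume $B\le s\log\nu$. Set
\[
L=\lfloor\tfrac14\log\nu\rfloor,\qquad P=2\lceil s\log\nu\rceil,\qquad N_j=2^jLP,\qquad R=4^{N_L}.
\]
Choose disjoint subsets of $[n]$: \emph{pools} $Q_1,\dots,Q_L$ of size $P$, sets $A_1,\dots,A_L$ with $|A_j|=N_j$, and $N_L$ \emph{spare} items. These comprise fewer than $3N_L$ items. We view each set as a stream in a fixed order. Juxtaposition denotes concatenation, and a power denotes a concatenation of independent copies.

Let $D_{L+1}$ be the empty stream. Let the decoy $D_j$ consist of $N_j$ independent uniform draws from $Q_j$, followed by $D_{j+1}^R$. With independent uniform $\beta_j\in\{0,\dots,R-1\}$, define
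\[
T_1=Q_1\cdots Q_L\,A_1,\qquad T_{j+1}=T_j\,D_{j+1}^{\beta_j}\,A_{j+1},\qquad W_j=T_j\,D_{j+1}^R.
\]
We have $|D_j|\le2N_LR^{L-j}$, and so
\[
|W_j|+N_j\le N_0+\sum_{i\le j}|D_i|+N_j\le6N_LR^{L-1}\le2^{2LN_L}.
\]
Since $N_L=O(\nu^{3/4}\log^2\nu)$, a large enough $\nu_0$ ensures $3N_L\le n$ and $|W_j|+N_j\le m$.

For a random prefix $W$, let $x_i(W)$ be the expected number of distinct items of $A_i$ in the cells after $W$ is read. Claims~\ref{cl:hold} and~\ref{cl:keep} below give
\[
B\ge\sum_{i=1}^Lx_i(W_L)\ge\frac{Ls}{3000}-L^2B2^{-N_L}\ge\frac{Ls}{3000}-B.
\]
Hence $B\ge Ls/6000$.
\end{proof}

\begin{claim}\label{cl:hold}
$x_j(W_j)\ge s/3000$ for every $j\in[L]$.
\end{claim}

\begin{proof}
Let $\theta\in\{\frac12-8\eps,\frac12+8\eps\}$, and let $\xi_1,\dots,\xi_{N_j}$ be independent bits with mean $\theta$. Append $N_j$ items to $W_j$: the $p$th is the $p$th spare item if $\xi_p=1$, and the $p$th item of $A_j$ otherwise. Pad the stream to length $m$ with a fixed pool item. Then $\Fo=f+\sum_p\xi_p<3N_j$, where $f=N_0+\dots+N_j$ is not random.

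By Hoeffding's inequality, $\sum_p\xi_p$ deviates from $\theta N_j$ by $4\eps N_j$ or more in a given direction with probability at most $e^{-32\eps^2N_j}\le\delta$. A correct output is within $3\eps N_j$ of $\Fo$. So comparing the output with $f+N_j/2$ identifies $\theta$ with error probability at most $2\delta$, for either value of $\theta$.

Let $\Gamma$ be the set of $p$ such that the $p$th item of $A_j$ is in a cell at the end of $W_j$. If $p\notin\Gamma$, the $p$th appended item matches no cell, whatever $\xi_p$ is. The output is therefore a function of the coins, $W_j$, and $(\xi_p)_{p\in\Gamma}$. For a single bit, the divergence between the two values of $\theta$ is $16\eps\ln\frac{1+16\eps}{1-16\eps}\le1024\eps^2$. By the chain rule, the divergence for all these data is at most $1024\eps^2\,\E|\Gamma|=1024\eps^2x_j(W_j)$. Fact~\ref{fact:bh} now gives
\[
1024\eps^2x_j(W_j)\ge\ln\tfrac1{8\delta}\ge\tfrac12\ln\tfrac1\delta,
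\]
which implies the claim.
\end{proof}

\begin{claim}\label{cl:keep}
$x_i(W_{j+1})\ge x_i(W_j)-B2^{-N_L}$ whenever $i\le j<L$.
\end{claim}

\begin{proof}
No item of $A_i$ occurs after the prefix $T_j$, so from then on the number of stored items of $A_i$ can only fall. Write $C_\beta=T_jD_{j+1}^\beta$, so that $C_R=W_j$. For $0\le\beta<R$ put
\[
\Delta_\beta=x_i(C_\beta)-x_i(C_{\beta+1}),\qquad
\Delta'_\beta=x_i(C_\beta)-x_i(C_\beta\,A_{j+1}\,D_{j+2}^R).
\]
Then $\sum_\beta\Delta_\beta\le B$. We show that $\Delta'_\beta\le2^{N_{j+1}}\Delta_\beta$.

The two continuations of $C_\beta$ begin with a block of $N_{j+1}$ items, which is $A_{j+1}$ in one and a sequence of draws from $Q_{j+1}$ in the other. Both end with $D_{j+2}^R$. Fix the coins, $C_\beta$, and a common value of this final part. No item of $A_{j+1}$ matches a cell on arrival. Since $|Q_{j+1}|\ge2B$, with probability at least $2^{-N_{j+1}}$ none of the draws matches a cell either.

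On that event the two runs receive the same answers during the block. They also receive the same answers afterwards, because $D_{j+2}^R$ contains no item of $A_{j+1}\cup Q_{j+1}$. They therefore lose the same items of $A_i$. Losses are never negative, so $\Delta_\beta\ge2^{-N_{j+1}}\Delta'_\beta$.

Finally, $x_i(C_\beta)\ge x_i(W_j)$ for every $\beta$. Averaging over $\beta_j$ gives
\[
x_i(W_{j+1})=\frac1R\sum_{\beta=0}^{R-1}\bigl(x_i(C_\beta)-\Delta'_\beta\bigr)\ge x_i(W_j)-\frac{2^{N_{j+1}}B}{R}\ge x_i(W_j)-B2^{-N_L}.\qedhere
\]
\end{proof}

\section{Bibliographic Remarks}

The hashing approach to Distinct Elements goes back to Flajolet and Martin~\cite{FM85} and to Alon, Matias and Szegedy~\cite{AMS99}, who also proved that $\Omega(\log n)$ bits are necessary. Kane, Nelson and Woodruff~\cite{KNW10} reached the optimal space for constant $\delta$, and B\l asiok~\cite{Bla18} obtained the optimal $O(\eps^{-2}\log(1/\delta)+\log n)$ bits in general. It is not known how to run these algorithms quickly on general Delphic sets. For boxes in $[\Delta]^D$ (Klee's measure problem), the method of Tirthapura and Woodruff~\cite{TW12} has update time exponential in $D$, as discussed in~\cite{MVC21}. For constant $\eps,\delta$, Theorem~\ref{thm:upper} handles such boxes in $O(D\log\Delta\cdot(\log\log(m\Delta^D))^2)$ bits with update time $\poly(D,\log\Delta,\log m)$.

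The sampling approach is due to Meel, Vinodchandran and Chakraborty~\cite{MVC21}, and was specialized to single items in~\cite{CVM22}. Knuth~\cite{Knu23} and Karayel et al.~\cite{KWK25} gave unbiased variants of CVM. The dependence on $m$ was traded for further factors of $\log n$ in~\cite{MCV22}, and that bound was improved by Nandi et al.~\cite{NVG24}. The latter paper also shows that a superlogarithmic space lower bound for Delphic sets with polylogarithmic update time would separate complexity classes. Theorem~\ref{thm:lower} avoids this barrier because it counts cells in a restricted model; it is not a lower bound on bits for general algorithms. Bhore, Bringmann, Chan and Wang~\cite{BBCW26} extended the approach to deletions and suffix queries.

Several of our ingredients come from this literature. The rule of deleting the elements of $S_t$ and then sampling them afresh is from~\cite{MVC21,CVM22}. Separate samples for separate rates appear in~\cite{NVG24,BBCW26}. Letting a rough estimate steer an accurate one is the design of~\cite{KNW10}, where the rough estimate comes from hashing. Our random tree is Pugh's skip list~\cite{Pug90}. To our knowledge, the cascade of tests in $\Monitor$ and the decoy construction in Theorem~\ref{thm:lower} are new.

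\end{document}
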